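# Correlational Entropy of Chaotic States and Thermalization by Static Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the large-$N$ behavior of the correlational entropy of Sokolov, Brown and Zelevinsky for a Gaussian orthogonal or unitary hamiltonian with $d$ random couplings. For $d=1$ the mean entropy of a typical level is $\frac12\ln N+\ln\nu(E)+h+c_\beta+o(1)$. Here $\nu$ is the level density, $h$ is the differential entropy of the mixing angle, and $c_\beta$ depends only on the symmetry class. For $d=2$ the entropy is $\ln N-(1+o(1))\ln\ln N$. For $d\ge3$ it is $\ln N-\Delta(E)+o(1)$, with $\Delta$ given by free probability. Three couplings are necessary and sufficient for a single noise-averaged level to approach, in trace norm, the noise-averaged microcanonical states of all narrow shells around it. The main tool is an inequality for eigenvector overlaps that holds at every $N$.

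## I. Introduction

A stationary state of a chaotic system is pure, yet in many respects it behaves as a thermal mixture. Several entropies have been devised to express this. Thermodynamic entropy, the logarithm of the level density, does not refer to the wave function. Information entropy counts the components of the wave function, and so depends on a basis.

Sokolov, Brown and Zelevinsky [1] proposed a basis-independent alternative. One averages the projector on a given level over random parameters of the hamiltonian and takes the von Neumann entropy of the result. They computed this *correlational entropy* $S$ for weak noise, for two levels, and for the ground state of an oscillator. They also noted that $S=\ln N$ when the noise is an entire Gaussian ensemble. The quantity was later applied to bosonic models and nuclear phase transitions [2,3]; see the review [4].

For a chaotic system with one random coupling, the evidence in [1] was numerical. In a shell model with $N=325$, the entropy varied regularly with energy, as a thermodynamic variable should. However, $e^S$ was only about 6, whereas information entropy indicated about $0.48N$ components. This difference was left for further study, as was the question of which noise produces thermal equilibrium.

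Much has since been learned about the parametric motion of chaotic states. Its universal scale is known [5], as are distributions of the fidelity susceptibility and the geometric tensor [6] and averaged overlaps of correlated matrices [7]. Sensitivity of eigenvectors to noise has been proved [8,9]. The closest rigorous results are those of Cipolloni, Erdős and Schröder [10] and of Cipolloni, Erdős, Henheik and Kolupaiev [11]. They bound squared bulk overlaps of deformed Wigner matrices by $N^{\varepsilon}/(N|\lambda-\lambda'|^2)$. Through $S\ge-\ln\mathrm{Tr}\rho^2$, such estimates give lower bounds on entropy with a loss of $\varepsilon\ln N$. This loss hides the dependence on energy and on the noise, and the difference between two and three parameters. We know of no earlier asymptotic formula for the correlational entropy of a chaotic level with finitely many random couplings.

Our aim is to derive such formulas for the Gaussian ensembles, for every number of couplings, and to decide when the resulting state is microcanonical.

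## II. Density matrix of a chaotic level

### A. The model

Let $V_0,\dots,V_d$ be independent $N\times N$ matrices from the GOE ($\beta=1$) or the GUE ($\beta=2$), with density proportional to $\exp(-\beta N\,\mathrm{Tr}V^2/4)$. The hamiltonian is

$$H(\lambda)=V_0+\sum_{a=1}^d\lambda_aV_a .$$

The noise density $\mathcal P(\lambda)$ does not depend on $N$. It is bounded, compactly supported and continuous at almost every point. For $d=1$ it also has bounded variation. The uniform noise of [1] is included.

Put $\omega=(1,\lambda)/\sqrt{1+|\lambda|^2}$, and let $\mu$ be its law on the unit sphere. The matrix $H_\omega=\sum_{a=0}^d\omega_aV_a$ has the same eigenvectors as $H(\lambda)$ and the same law as $V_0$. The correlation coefficient of $H_\omega$ and $H_{\omega'}$ is $\omega\cdot\omega'$. Let $E_\alpha$ be the increasingly ordered eigenvalues and $\Pi_\alpha$ the eigenprojectors. Following [1], define

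$$\rho^\alpha=\int\Pi_\alpha(H_\omega)\,d\mu(\omega),\qquad S^\alpha=S(\rho^\alpha)=-\mathrm{Tr}\,\rho^\alpha\ln\rho^\alpha. \tag{1}$$

The matrices $V_a$ are held fixed in (1). Expectation over them is written $\mathbb E$.

Let $\nu(E)=\sqrt{4-E^2}/2\pi$, define $\gamma_\alpha$ by $\int_{-2}^{\gamma_\alpha}\nu=\alpha/N$, and set $\nu_\alpha=\nu(\gamma_\alpha)$. Fix any $\kappa\in(0,1/2)$. The *bulk* consists of the labels $\kappa N\le\alpha\le(1-\kappa)N$, and $\mathrm{Av}$ is the arithmetic mean over them. We write $\mathrm{tr}=N^{-1}\mathrm{Tr}$, and $\|\cdot\|_1$, $\|\cdot\|_{\rm HS}$ for the unnormalized trace and Hilbert–Schmidt norms. Constants $c,C>0$ do not depend on $N$ or on the bulk label.

### B. Results

For **one parameter**, let $p$ be the density of $\theta=\arctan\lambda$ and let $h=-\int p\ln p\,d\theta$. There is a finite constant $c_\beta$, depending only on $\beta$, such that

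$$\mathrm{Av}\,\Big|\mathbb ES^\alpha-\tfrac12\ln N-\ln\nu_\alpha-h-c_\beta\Big|\to0 . \tag{2}$$

For **two parameters**,

$$\mathrm{Av}\,\mathbb E\,\big|S^\alpha-\ln N+\ln\ln N\big|=o(\ln\ln N). \tag{3}$$

For **three or more parameters**,

$$\mathrm{Av}\,\mathbb E\,\big|S^\alpha-\ln N+\Delta(\gamma_\alpha)\big|\to0 . \tag{4}$$

To define $\Delta$, take free standard semicircular variables $\mathsf v_0,\dots,\mathsf v_d$ with trace $\tau$. Put $\mathsf h_\omega=\sum_a\omega_a\mathsf v_a$ and $U_k(2\cos\phi)=\sin((k+1)\phi)/\sin\phi$. Then

$$\Delta(E)=\tau(\mathsf r\ln\mathsf r),\qquad \mathsf r=\mathsf r(E)=\sum_{k\ge0}U_k(E)\int U_k(\mathsf h_\omega)\,d\mu(\omega), \tag{5}$$

where the series converges in $L^2(\tau)$ for $|E|<2$. The result on thermalization is Eq. (26) below.

### C. Known facts

Besides textbook inequalities, we use four published results.

**(K1)** Eigenvalue rigidity [12] implies $\mathbb E\max_\alpha|E_\alpha-\gamma_\alpha|\le CN^{-1/2}$.

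**(K2)** Put $D_j=N\nu_\alpha(E_{\alpha+j}-E_\alpha)$. For fixed $K$, the vector $(D_j)_{|j|\le K}$ converges in law, uniformly over bulk labels. The limit has distinct entries and depends only on $\beta$. This is the classical bulk limit [14] combined with its independence of the label [13, Theorem 2.2].

**(K3)** If $u$ is integrable and log-concave on $(0,\infty)$, then $\Gamma(r)^{-1}\int_0^\infty y^{r-1}u(y)\,dy$ is log-concave in $r>0$ [15].

**(K4)** Normalized traces of fixed polynomials in the $V_a$ converge in probability to their values on the $\mathsf v_a$ [14,16].

## III. An inequality for overlaps

We expand the projectors in Hermite polynomials of the matrix elements, a method familiar from the theory of noise sensitivity [8]. The additional observation is that symmetry leaves little room for components of low degree.

For a hermitian matrix function $F(H)$ put $\|F\|^2=\mathbb E\,\mathrm{Tr}F(H)^2$. Let $J_k$ be the orthogonal projection on Hermite degree $k$. If $H$ and $H'$ have correlation $q$, Mehler's formula gives

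$$\mathbb E\,\mathrm{Tr}F(H)F(H')=\sum_kq^k\|J_kF\|^2 . \tag{6}$$

Call $F$ *equivariant* if $F(OHO^\dagger)=OF(H)O^\dagger$ for all $O$ in the symmetry group of the ensemble. The projectors $\Pi_\alpha$ are equivariant, and $J_k$ preserves equivariance.

An equivariant polynomial $F$ of degree at most $n$ takes its value in the space

$$L_n(H)=\mathrm{span}\{1,H,\dots,H^n\}.$$

To see this, take $H=\mathrm{diag}(y_1,\dots,y_N)$. Then $F(H)$ commutes with all diagonal sign matrices, so it is diagonal. Its first entry is symmetric in $y_2,\dots,y_N$. Express that entry through $y_1$ and the power sums $\sum_{j\ge2}y_j^m=\mathrm{Tr}H^m-y_1^m$. It becomes $\sum_{k\le n}c_ky_1^k$, with coefficients symmetric in all the variables. Permutations give the other entries with the same coefficients.

Let $\pi_n$ be the Hilbert–Schmidt projection on $L_n(H)$, taken separately at each $H$. The function $F=\Pi_\alpha-\pi_n\Pi_\alpha$ is equivariant and pointwise orthogonal to $L_n(H)$. It is therefore orthogonal to $J_{\le n}F$, which must vanish. Thus

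$$J_{\le n}\Pi_\alpha=J_{\le n}\pi_n\Pi_\alpha . \tag{7}$$

The $\Pi_\alpha$ are orthonormal at each $H$, so $\sum_\alpha\mathrm{Tr}(\pi_n\Pi_\alpha)^2\le\dim L_n(H)$. With $a_k=\sum_{\alpha=1}^N\|J_k\Pi_\alpha\|^2$, we obtain $a_0+\dots+a_n\le\min(n+1,N)$. Summation by parts gives, for every nonincreasing sequence $w_k\ge0$,

$$\sum_{k\ge0}w_ka_k\le w_0+\dots+w_{N-1}. \tag{8}$$

In particular, for every $N$,

$$\boxed{\ \sum_{\alpha=1}^N\mathbb E\,\mathrm{Tr}\,\Pi_\alpha(H)\Pi_\alpha(H')\le1+|q|+\dots+|q|^{N-1}.\ } \tag{9}$$

Equality holds at $q=0$ and $q=1$.

Since $\mu$ has a bounded density on the $d$-dimensional sphere, the nonnegative numbers $b_k=\iint(\omega\cdot\omega')^k\,d\mu\,d\mu$ are at most $C(k+1)^{-d/2}$. By (6) and (8),

$$\sum_{\alpha=1}^N\mathbb E\,\mathrm{Tr}(\rho^\alpha)^2=\sum_kb_ka_k\le C\sum_{k=1}^Nk^{-d/2}. \tag{10}$$

The right side has order $\sqrt N$, $\ln N$ and $1$ for $d=1$, $d=2$ and $d\ge3$. This is the origin of the three regimes.

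## IV. One random parameter

Here $H_\theta=V_0\cos\theta+V_1\sin\theta$ is a stationary process. At each $\theta$ its derivative is an independent copy of $H_\theta$. Almost surely no levels cross, because degeneracies have codimension at least two. We fix a bulk label $\alpha$ and put $v=\sqrt N\nu_\alpha$. Tightness will always be uniform in large $N$ and in $\alpha$.

### A. Level spacings and the speed of the eigenvector

We first prove

$$\mathbb E|D_j|^{-3/2}\le C|j|^{-3/2},\qquad \mathbb E|\Sigma|\le C,\qquad\text{where }\ \Sigma=\sum_{j\ne0}D_j^{-1}. \tag{11}$$

Let $g$ be a bulk spacing multiplied by $N$. The joint density of the ordered eigenvalues remains log-concave after division by $g^\beta$. By Prékopa's theorem, $g$ has density $g^\beta u(g)$ with $u$ log-concave. Then (K3) shows that $\mathbb Eg^r/\Gamma(r+\beta+1)$ is log-concave for $r>-\beta-1$. Comparing $r=-3/2,0,1$ gives $\mathbb Eg^{-3/2}\le C(\mathbb Eg)^{-3/2}$, and $\mathbb Eg\ge c$ by (K2).

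For $|j|\le\kappa N/2$, $|D_j|$ is comparable to a sum of $|j|$ such spacings. Convexity gives the first bound in (11). Monotonicity of $D_j$ extends it to the remaining $j$.

For the second bound, vary $E_\alpha$ alone and put $\partial=(N\nu_\alpha)^{-1}\partial/\partial E_\alpha$. The logarithmic derivative of the joint density is $-\beta Y$, where

$$Y=\Sigma+\frac{E_\alpha}{2\nu_\alpha},\qquad Z:=\partial Y=\sum_{j\ne0}D_j^{-2}+\frac1{2N\nu_\alpha^2},\qquad|\partial Z|\le2Z^{3/2}.$$

The bounded function $f=Y/\sqrt{Y^2+Z}$ satisfies $|\partial f|\le2\sqrt Z$ and $Yf\ge|Y|-\sqrt Z$. The density vanishes at collisions, so integration by parts gives $\beta\,\mathbb EYf=\mathbb E\,\partial f$. Hence $\mathbb E|Y|\le3\,\mathbb E\sqrt Z\le C$, which proves (11).

Let $\psi_x$ be the unit eigenvector at $\theta=x/v$, with phase chosen so that $\langle\psi_x|\psi_x'\rangle=0$. Let $G$ be the matrix $\sqrt NV_1$ in the eigenbasis of $V_0$, with indices counted from $\alpha$. It is Gaussian, independent of the $D_j$, and has unit off-diagonal variance. Perturbation theory gives $\|\psi_0'\|^2=\sum_{j\ne0}|G_{j0}|^2/D_j^2$. By (11) and stationarity,

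$$\mathbb E\|\psi_x'\|^{3/2}\le C,\qquad \mathbb E\|\psi_x-\psi_y\|^2\le C|x-y|^{3/2}. \tag{12}$$

For an integer $\ell\ge1$ define $\rho_\ell=\ell^{-1}\int_0^\ell|\psi_x\rangle\langle\psi_x|\,dx$. Then, uniformly in $\ell$,

$$\mathbb E\,\mathrm{Tr}\sqrt{\rho_\ell}\le C\sqrt\ell . \tag{13}$$

Indeed, the operator $Tf=\int_0^\ell f(x)\psi_x\,dx$ on $L^2(0,\ell)$ satisfies $TT^\dagger=\ell\rho_\ell$. Let $T_n$ be obtained by freezing $\psi_x$ on intervals of length $2^{-n}$. We have $\|T_0\|_1\le\ell$. The difference $T_{n+1}-T_n$ has rank at most $2^{n+1}\ell$, and by (12) its mean square Hilbert–Schmidt norm is at most $C\ell\,2^{-3n/2}$. Its mean trace norm is therefore at most $C\ell\,2^{-n/4}$. Summing gives $\mathbb E\|T\|_1\le C\ell$, which is (13).

### B. A short interval of noise

We next show that, for fixed $\ell$ and uniformly in the bulk,

$$\mathbb ES(\rho_\ell)\to S_\beta(\ell), \tag{14}$$

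with a limit depending only on $\ell$ and $\beta$. The proof shows that distant levels only shift the local spectrum as a whole.

With $D=\mathrm{diag}(D_j)$, put

$$A(x)=D+xG+x^2\Sigma,\qquad R=(A(x)-i)^{-1}.$$

The eigenvectors of $A(x)$ are those of $H_\theta$ at $x=v\tan\theta$. On bounded intervals this parametrization differs from $x=v\theta$ by $O(1/N)$, together with its derivative. By (12), (13) and the continuity estimate (18) below, the difference is immaterial.

**Bounds on the resolvent.** Fix $x$, and let $e_j$ be the ordered eigenvalues of $A(x)$. The differences $(e_j-e_0)\cos\theta$ have the joint law of the $D_j$. Moreover,

$$e_0-x^2\Sigma=N\nu_\alpha\big[E_\alpha(\theta)/\cos\theta-E_\alpha(0)\big]$$

has bounded moments of all orders, because $E_\alpha'(\theta)$ is Gaussian with variance $2/\beta N$ and $\theta=O(N^{-1/2})$. By (11), we may work on the event $|\Sigma|\le M$ and let $M\to\infty$ at the end. This event depends only on $D$.

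For real $y\ne0$ and $\mathrm{Im}\,w\ge1$ we have $|y-w|^{-1}\le\min(1,2|w|/|y|)$, and hence

$$\big|(y-w)^{-1}-y^{-1}\big|\le2|w|^{3/2}|y|^{-3/2}. \tag{15}$$

Taking $y=e_j-e_0$ and $w=i-e_0$, we see from (11) that $\mathrm{Tr}R$ is tight. Also,

$$\mathrm{Im\,Tr}R\le2(1+e_0^2)\sum_j\big[1+(e_j-e_0)^2\big]^{-1}.$$

By (11), the term with $j\neq0$ has $L^{5/4}$ norm at most $C|j|^{-6/5}$. Thus $\mathrm{Im\,Tr}R$ is bounded in $L^{6/5}$ on our event, and is uniformly integrable.

**Distant levels.** Let $g_j$ be column $j$ of $G$ without its diagonal entry, and let $R^{(j)}$ be the resolvent of the corresponding minor. Schur's formula gives

$$R_{jj}=(D_j-w_j)^{-1},\qquad w_j=i-xG_{jj}-x^2\Sigma+x^2g_j^\dagger R^{(j)}g_j,\qquad \mathrm{Im}\,w_j\ge1 .$$

The standard minor estimate is $|\mathrm{Tr}R^{(j)}-\mathrm{Tr}R|\le1$. Averaging over $g_j$ gives

$$\mathbb E_{g_j}\big|g_j^\dagger R^{(j)}g_j\big|^2\le|\mathrm{Tr}R^{(j)}|^2+2\,\mathrm{Im\,Tr}R^{(j)}.$$

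Consequently, given $D$, the expectation of $|w_j|^{3/2}$ over the event $|\mathrm{Tr}R|\le M'$ is bounded by a constant depending on $M$ and $M'$. By (11) and (15), the expectation of $\sum_{|j|>K}|R_{jj}-D_j^{-1}|$ over that event is $O(K^{-1/2})$.

Let $P$ project on $|j|\le K$, and put $Q=1-P$ and $\Sigma_Q=\sum_{|j|>K}D_j^{-1}$. As $K\to\infty$, uniformly in $N$ and $\alpha$,

$$\mathrm{Tr}QR-\Sigma_Q\to0,\qquad \|QR\|_{\rm HS}^2=\|RQ\|_{\rm HS}^2=\mathrm{Im\,Tr}QR\to0 . \tag{16}$$

The first limit holds in probability. The second holds also in mean, by uniform integrability.

**Truncation.** On the range of $P$ define $R_K=(PAP-x^2\Sigma_Q-i)^{-1}$. It depends only on the $D_j$ and $G_{jk}$ with indices in $[-K,K]$. The equation $P(A-i)RP=P$ gives

$$R_K-PRP=xR_KGQRP+x^2\Sigma_QR_KRP . \tag{17}$$

Fix an entry $(k,j)$. The first term on the right is $x\sum G_{ab}y_{ab}$, where $y_{ab}=(R_K)_{ka}R_{bj}$ and $|a|\le K<|b|$. For a standard Gaussian vector $\xi$ and a smooth field $y$, integration by parts gives

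$$\mathbb E|\xi\cdot y-\mathrm{div}\,y|^2\le\mathbb E|y|^2+\mathbb E|\nabla y|^2 .$$

Apply this to the real coordinates of the block $PGQ$, on which $R_K$ does not depend. Since $\delta R=-xR\,\delta G\,R$ and both resolvents have norm at most one, the right side is at most $C\,\mathbb E\|QR\|_{\rm HS}^2$. The divergence equals

$$-x\,\mathrm{Tr}(QR)\,(R_KR)_{kj}+O(\|QR\|_{\rm HS}^2),$$

where the last term occurs only for the GOE. By (16), the two terms in (17) cancel in the limit. Hence $(R_K-R)_{kj}\to0$ in probability, uniformly in $N$ and $\alpha$.

**Convergence of the state.** Take any sequence of pairs $(N,\alpha)$ with $N\to\infty$. By (K2) and Skorokhod's representation, realize them so that each $D_j$ converges almost surely. Take all the matrices $G$ from one independent infinite Gaussian matrix, and extend the resolvents by zero to $\ell^2(\mathbb Z)$. Each $R_K$ then converges. By the truncation estimate and (16), $R$ is Cauchy in probability in Hilbert–Schmidt norm.

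Let $\Omega(x)=|\langle\psi_x|\tilde\psi_x\rangle|^2$ for two late members of the sequence. The vector $\tilde\psi_x$ is an approximate eigenvector of the normal operator $R$. The eigenvalue $(e_0-i)^{-1}$ of $R$ is simple, and the inverse of its distance from the rest of the spectrum is tight. By the spectral theorem, $\min(\Omega,1-\Omega)\to0$ in probability at each $x$. Its integral over $[0,\ell]$ therefore tends to zero in mean.

Now $\Omega(0)=1$, and by (12) the function $\Omega$ is Hölder continuous of order $1/3$ with a tight constant. So the probability that $\Omega$ reaches $1/2$ tends to zero. It follows that $\mathbb E\|\rho_\ell-\tilde\rho_\ell\|_1\to0$.

Finally, $y\ln y$ is Hölder continuous of order $3/4$ on $[0,1]$. Applying this to ordered eigenvalues and using the Cauchy–Schwarz inequality gives

$$|S(\rho)-S(\tilde\rho)|\le C\|\rho-\tilde\rho\|_1^{1/2}\big(\mathrm{Tr}\sqrt\rho+\mathrm{Tr}\sqrt{\tilde\rho}\,\big)^{1/2}. \tag{18}$$

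By (13), $\mathbb ES(\rho_\ell)$ is a Cauchy sequence. Any two sequences $(N,\alpha)$ can be interlaced, so the limit is common to all of them. This proves (14).

### C. Noise of finite range

Fix $\ell\ge2$. Divide the $\theta$ axis into cells of length $\ell/v$, with probabilities $p_i$, and replace $p$ by its average on each cell. By bounded variation and Fannes' inequality, this changes $S^\alpha$ by $O(N^{-1/2}\ln N)$. The state becomes $\rho=\sum_ip_i\rho_{(i)}$, where each $\rho_{(i)}$ is distributed as $\rho_\ell$. Also

$$-\sum_ip_i\ln p_i=h+\ln(v/\ell)+o(1).$$

Consider the entropy lost because different cells are not orthogonal,

$$\mathcal D=\sum_ip_i\big[S(\rho_{(i)})-\ln p_i\big]-S(\rho)=\sum_i\mathrm{Tr}\,p_i\rho_{(i)}\big[\ln\rho-\ln(p_i\rho_{(i)})\big]\ge0 .$$

Let $y_{ik}$ be the nonzero eigenvalues of $p_i\rho_{(i)}$. Let $z_{ik}$ be the diagonal elements of $\rho-p_i\rho_{(i)}$ in the corresponding eigenvectors. Concavity of the logarithm, the bound $\ln(1+y)\le3y^{1/3}$, and Hölder's inequality give

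$$\mathcal D\le\sum y_{ik}\ln\Big(1+\frac{z_{ik}}{y_{ik}}\Big)\le3\Big(\sum y_{ik}z_{ik}\Big)^{1/3}\Big(\sum\sqrt{y_{ik}}\Big)^{2/3}.$$

There are $O(v/\ell)$ occupied cells, so (13) gives $\mathbb E\sum\sqrt{y_{ik}}\le CN^{1/4}$.

The other sum equals $\sum_{i\ne j}p_ip_j\mathrm{Tr}\,\rho_{(i)}\rho_{(j)}$. The points $\theta_1$ for which $\theta_1$ and $\theta_1+\theta$ lie in different occupied cells have measure at most $C\min(1,\sqrt N|\theta|/\ell)$. The relevant $|\theta|$ are bounded away from $\pi$. Therefore (9) yields

$$\mathrm{Av}\,\mathbb E\sum y_{ik}z_{ik}\le C\int\frac{\min(1,\sqrt N|\theta|/\ell)}{1+N\theta^2}\,d\theta\le\frac{C\ln\ell}{\ell\sqrt N}.$$

Applying Hölder's inequality once more and using (14), we find

$$\limsup_{N\to\infty}\mathrm{Av}\,\Big|\mathbb ES^\alpha-\ln(\sqrt N\nu_\alpha)-h-\big[S_\beta(\ell)-\ln\ell\big]\Big|\le C\Big(\frac{\ln\ell}{\ell}\Big)^{1/3}.$$

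Comparison of two values of $\ell$ shows that the bracket is a Cauchy sequence. This proves (2), with

$$c_\beta=\lim_{\ell\to\infty}\big[S_\beta(\ell)-\ln\ell\big]. \tag{19}$$

## V. Two random parameters

The lower bound in (3) follows from (10). Since $S\ge-\ln\mathrm{Tr}\rho^2$, the positive part of $\ln N-\ln\ln N-S^\alpha$ is at most $N\,\mathrm{Tr}(\rho^\alpha)^2/\ln N$, whose average is bounded.

For the upper bound, let $\delta_\alpha(n)$ be the sum of all but the $\lfloor n\rfloor$ largest eigenvalues of $\rho^\alpha$. We shall prove that, for any $M=M_N\to\infty$ with $M\le\ln N$,

$$\mathrm{Av}\,\mathbb E\,\delta_\alpha(MN/\ln N)\to0 . \tag{20}$$

Since $S^\alpha\le\ln2+\ln n+\delta_\alpha(n)\ln(N/n)$, the choice $M=\ln\ln N$ then completes (3).

### A. Lorentzian energy filter

Fix $E=2\cos\phi$ with $0<\phi<\pi$. Put $\eta=N^{-\varepsilon}$, $t=\sqrt{1-\eta}$ and $s=te^{i\phi}$, where $\varepsilon>0$ is a small constant. Define

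$$f_E(y)=\frac1{t\sin\phi}\,\mathrm{Im}\frac1{s+s^{-1}-y}=\frac{\eta}{t^2|s+s^{-1}-y|^2}.$$

This is a positive Lorentzian with width of order $\eta$ and center $E+O(\eta^2)$.

Take points $\omega_i$, and put $q_{ij}=\omega_i\cdot\omega_j$ and $g_i=(s_i+s_i^{-1}-H_{\omega_i})^{-1}$ with $s_i\in\{s,\bar s\}$. Let $T_{12}=\mathbb E\,\mathrm{tr}\,g_1g_2$ and $T_{123}=\mathbb E\,\mathrm{tr}\,g_1g_2g_3$. By (K1), $\mathbb E\,\mathrm{tr}\,g_i=s_i+O(N^{-1/2}\eta^{-2})$.

Use $(s_1+s_1^{-1})g_1=1+H_{\omega_1}g_1$ and integrate by parts. Expectations of products of traces factorize up to small errors, since the Gaussian Poincaré inequality bounds each variance by $CN^{-2}\eta^{-8}$. The additional GOE terms are $O(N^{-1}\eta^{-4})$. Up to errors $O(N^{-1/2}\eta^{-C})$ we obtain

$$(s_1^{-1}-q_{12}s_2)T_{12}=s_2,\qquad (s_1^{-1}-q_{13}s_3)T_{123}=(1+q_{12}T_{12})T_{23}.$$

The coefficients on the left have modulus at least $\eta$. For small $\varepsilon$ it follows, with errors $O(N^{-1/4})$, that

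$$T_{12}=\frac{s_1s_2}{1-q_{12}s_1s_2},\qquad T_{123}=\frac{s_1s_2s_3}{\prod_{i<j}(1-q_{ij}s_is_j)} .$$

Now write $F_i=f_E(H_{\omega_i})$, $\chi=1/(2\sin^2\phi)$, and

$$u_{ij}=(1-t^2q_{ij})^{-1}=\big(\eta+t^2|\omega_i-\omega_j|^2/2\big)^{-1}.$$

When all $q_{ij}\ge0$, summing over the choices of the $s_i$ gives

$$\begin{aligned}
\mathbb E\,\mathrm{tr}F_1&=1+O(N^{-1/4}),\qquad \mathbb E\,\mathrm{tr}F_1F_2=\chi u_{12}+O(1),\\
\mathbb E\,\mathrm{tr}F_1F_2F_3&=\tfrac12\chi^2(u_{12}u_{13}+u_{12}u_{23}+u_{13}u_{23})+O(u_{12}+u_{13}+u_{23}).
\end{aligned} \tag{21}$$

To check the last line, note that the terms with all $s_i$ equal are bounded. The two terms with $s_1=s_2=\bar s_3$ contribute

$$\frac{u_{13}u_{23}}{4\sin^3\phi}\,\mathrm{Im}\frac{e^{i\phi}}{1-t^2q_{12}e^{2i\phi}}=u_{13}u_{23}\big[\tfrac12\chi^2+O(u_{12}^{-1})\big],$$

and $u_{12}^{-1}\le2u_{13}^{-1}+2u_{23}^{-1}$. The other terms follow by permutation.

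### B. Effective dimension

Set $X=\int f_E(H_\omega)\,d\mu$. We use a second-moment argument with weights depending on scale, as in hitting estimates for critical random processes.

For $\mu$-almost every $\omega_1$, there is a cap $r:=|\omega-\omega_1|\le r_0\le1/2$ on which $d\mu\ge c\,d\omega$. Fix such a point; constants may depend on it. On the cap define

$$j(r)=1+\ln\Big(1+\frac{t^2r^2}{2\eta}\Big),\qquad j_0=\frac{\ln N}{M},\qquad w=\min(1,j_0/j),$$

and put $w=0$ outside. The operator $Y=\int w\,f_E(H_\omega)\,d\omega$ satisfies $X\ge cY\ge0$. Subscripts on $r$ and $w$ will indicate the point of evaluation. After angular integration, $u_{12}\,d\omega_2=2\pi t^{-2}dj$. Since $j(r_0)=\varepsilon\ln N+O(1)$,

$$m:=\int w_2u_{12}\,d\omega_2\asymp j_0\ln M .$$

For $\omega_2$ in the cap we have

$$\int w_3u_{23}\,d\omega_3\le\int_{r_3>r_2}w_3u_{13}\,d\omega_3+Cj_0 . \tag{22}$$

This follows by considering three regions.

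- If $r_3<r_2/2$, then $u_{23}\le Cr_2^{-2}$, and the contribution is $O(1)$.
- If $r_2/2\le r_3\le2r_2$, then $w_3\le Cj_0/j(r_2)$, while the integral of $u_{23}$ is at most $Cj(r_2)$.
- If $r_3>2r_2$, then $u_{23}\le u_{13}(1+Cr_2/r_3)$, and the correction integrates to $O(1)$.

It follows that $\iint w_2w_3u_{12}u_{23}\le m^2/2+Cj_0m$ and $\iint w_2w_3u_{23}\le Cm$. When (21) is inserted in the following second moment, the terms of order $m^2$ cancel:

$$\mathbb E\,\mathrm{tr}\,F_1(Y-\chi m)^2\le Cj_0m .$$

Operator monotonicity of the inverse and Chebyshev's inequality now give

$$\mathbb E\,\mathrm{tr}\,F_1\frac{j_0}{j_0+X}\le\mathbb E\,\mathrm{tr}\,F_1\frac{j_0}{j_0+cY}\le\frac{Cj_0}{m}\to0 .$$

Integrate over $\omega_1$ by dominated convergence. We obtain $\mathbb E\,\mathrm{tr}[j_0X/(j_0+X)]\to0$, and hence $\mathbb E\,\mathrm{tr}\min(X,j_0)\to0$. Let $Q$ be the spectral projector of $X$ on $(j_0,\infty)$. Then $\mathbb E\,\mathrm{tr}X(1-Q)\to0$, and $Q$ has rank at most $N/j_0$ with probability tending to one.

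By (K1), $\mathbb E\,\mathrm{tr}\,|X-\sum_\alpha f_E(\gamma_\alpha)\rho^\alpha|\le C\eta^{-2}N^{-1/2}$. Also $N^{-1}\sum_\alpha f_E(\gamma_\alpha)\to1$, uniformly for $E$ in compact subsets of $(-2,2)$. Therefore

$$\frac1N\sum_\alpha f_E(\gamma_\alpha)\,\mathbb E\,\delta_\alpha(N/j_0)\to0 .$$

Integrate this over a compact interval of $E$ slightly larger than the bulk, again by dominated convergence. For every bulk label, $\int f_E(\gamma_\alpha)\,dE\ge c$. This proves (20), and with it (3).

## VI. Three or more random parameters

The sum in (10) now converges, so Hermite components of bounded degree dominate. For fixed $n$ define

$$B_\alpha(H)=\frac1N\sum_{k\le n}U_k(\gamma_\alpha)U_k(H),\qquad X_n(E)=\sum_{k\le n}U_k(E)\int U_k(H_\omega)\,d\mu .$$

Let $p_k$ be the orthonormal polynomials of the empirical eigenvalue distribution of $H$. Then

$$\pi_n\Pi_\alpha=\frac1N\sum_{k\le n}p_k(E_\alpha)\,p_k(H).$$

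By (K1), the coefficients of $p_k$ converge in probability to those of $U_k$. Hence $\sum_\alpha\mathrm{Tr}(\pi_n\Pi_\alpha-B_\alpha)^2\to0$ in probability. This sum is at most $C_n\mathrm{tr}(1+H^{2n})$, which is bounded in $L^2$, so it also tends to zero in mean.

Apply (6) to $\Pi_\alpha-B_\alpha$ and average over the noise. Use (7) for degrees $k\le n$. For higher degrees, to which $B_\alpha$ does not contribute, use (8) with $w_k=C\max(k,n)^{-d/2}$. The result is

$$\frac1N\sum_{\alpha=1}^N\mathbb E\,\mathrm{tr}\big[N\rho^\alpha-X_n(\gamma_\alpha)\big]^2\le o(1)+Cn^{1-d/2}. \tag{23}$$

Let $\varphi(y)=y\ln y$ for $y>0$ and $\varphi(y)=0$ otherwise, so that $S^\alpha=\ln N-\mathrm{tr}\,\varphi(N\rho^\alpha)$. We have $|\varphi(y)-\varphi(y')|\le C|y-y'|^{1/2}(1+|y|+|y'|)$. The Hoffman–Wielandt inequality then gives

$$|\mathrm{tr}\,\varphi(A)-\mathrm{tr}\,\varphi(A')|\le C\big[\mathrm{tr}(A-A')^2\big]^{1/4}\big[1+\mathrm{tr}A^2+\mathrm{tr}A'^2\big]^{1/2}. \tag{24}$$

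The same inequality holds for the trace $\tau$.

The matrix $X_n(E)$ is a fixed polynomial in the $V_a$. By (K4) and boundedness of moments, $\mathrm{tr}\,\varphi(X_n(E))\to\tau\varphi(\mathsf r_n(E))$ in mean, where $\mathsf r_n$ is the partial sum of (5). By (24), the convergence is uniform for $|E|\le2$. The standard orthogonality relation $\tau[U_j(\mathsf h_\omega)U_k(\mathsf h_{\omega'})]=\delta_{jk}(\omega\cdot\omega')^k$ gives

$$\tau\big[(\mathsf r-\mathsf r_n)^2\big]=\sum_{k>n}b_kU_k(E)^2 .$$

This tends to zero uniformly in the bulk. Letting first $N$ and then $n$ tend to infinity in (23) and (24) proves (4).

The operator $\mathsf r$ is positive, because $\sum_kt^kU_k(E)U_k(y)$ is the positive function $f_E(y)$ of Sec. V. Since $\tau\mathsf r=1$, Jensen's inequality gives

$$0\le\Delta(E)\le\ln\sum_kb_kU_k(E)^2 .$$

## VII. Relation to thermodynamics

Consider the microcanonical state of a shell of $2W+1$ levels, with $W=o(N)$, averaged over the same noise:

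$$\sigma^\alpha=\int\frac1{2W+1}\sum_{|\alpha'-\alpha|\le W}\Pi_{\alpha'}(H_\omega)\,d\mu . \tag{25}$$

The preceding estimates imply

$$\mathrm{Av}\,\mathbb E\|\rho^\alpha-\sigma^\alpha\|_1\to
\begin{cases}
2,& d=1,\quad W/\sqrt N\to\infty,\\
2,& d=2,\quad W\ln N/N\to\infty,\\
0,& d\ge3,\quad\text{every }W=o(N).
\end{cases} \tag{26}$$

For $d\ge3$, use $\|\rho^\alpha-\rho^{\alpha'}\|_1\le[\mathrm{tr}(N\rho^\alpha-N\rho^{\alpha'})^2]^{1/2}$. By (23), the two matrices may be replaced on average by $X_n(\gamma_\alpha)$ and $X_n(\gamma_{\alpha'})$, with an error that vanishes as $n\to\infty$. At fixed $n$ their difference tends to zero, because $\gamma_\alpha-\gamma_{\alpha'}\to0$.

For $d\le2$, observe that $\sigma^\alpha\le(2W+1)^{-1}$. Testing with the projector on the $n$ leading eigenvectors of $\rho^\alpha$ gives

$$\tfrac12\|\rho^\alpha-\sigma^\alpha\|_1\ge1-\delta_\alpha(n)-\frac n{2W+1}.$$

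If $d=2$, choose $N/\ln N\ll n\ll W$ and use (20). If $d=1$, boundedness of $p$ and (13) with $\ell=\lceil\pi v\rceil$ give $\mathbb E\,\mathrm{Tr}\sqrt{\rho^\alpha}\le CN^{1/4}$. Since $\delta_\alpha(n)\le n^{-1/2}\mathrm{Tr}\sqrt{\rho^\alpha}$, it suffices to choose $\sqrt N\ll n\ll W$. This proves (26).

With three random couplings, therefore, no measurement on one copy of the system distinguishes a typical level from its shell as $N\to\infty$. With one or two couplings, sufficiently wide shells can be distinguished from it almost perfectly.

The one-parameter entropy nevertheless has a thermodynamic meaning. Equation (2) says that, for typical levels,

$$\mathbb ES^\alpha=\ln(N\nu_\alpha)-\tfrac12\ln N+h+c_\beta+o(1).$$

The first term is the thermodynamic entropy, and the other displayed terms do not depend on the level. Mean information entropy in a fixed basis, by contrast, is the same for all levels of these ensembles.

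## VIII. Conclusion

For Gaussian chaotic hamiltonians, one, two and three random couplings spread a typical eigenstate over about $\sqrt N$, $N/\ln N$ and $N$ directions. Thermalization in the sense of (26) begins at three. This answers a microcanonical version of the question raised in [1].

For one coupling, the thermodynamic behavior observed in [1] becomes an asymptotic formula. Its leading term is half that of information entropy, which offers an explanation of the small value of $e^S$ found there. For $N=325$ and $0.3\le\lambda\le1$, the noise covers only about three units of the variable $x=v\theta$ at the band center. The shell model is not a Gaussian ensemble, so this comparison concerns only the order of magnitude.

The results hold on average over bulk levels and allow $o(N)$ exceptional ones. Equation (2) concerns the ensemble mean, and the constant (19) has not been evaluated in closed form. Spectral edges and hamiltonians with few-body interactions require further work.
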